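# Rigidity of the Schwarzian derivative of harmonic and pluriharmonic mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández and Martín proved that a planar harmonic mapping with non-constant dilatation is determined by its Schwarzian derivative, up to affine maps and anti-analytic rotations. We show that the pure $z$-derivatives of the Schwarzian at four points suffice, and that three points do not. It also suffices to know the Schwarzian modulo polyharmonic functions. We classify all pairs of mappings whose Schwarzians have the same modulus. Finally, we extend the Hernández–Martín theorem to pluriharmonic mappings in $\mathbb C^n$, for every $n$.

## 1. Introduction

Throughout, $\Omega$ is a simply connected domain. Let $f=h+\bar g$ be a locally univalent harmonic mapping of $\Omega\subset\mathbb C$, with Jacobian $J_f=|h'|^2-|g'|^2$ and dilatation $\omega=g'/h'$. Its Schwarzian derivative [4] is
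$$S_f=\partial_zP_f-\tfrac12P_f^2,\qquad P_f=\partial_z\log |J_f| .$$
Since $S_{\bar f}=S_f$, we assume in the plane that $J_f>0$. The Schwarzian of a holomorphic map $u$ is written $Su$. For mappings $f_1,f_2$ we use the notation $h_i,g_i,\omega_i,J_i,S_i$.

We write $f_1\sim f_2$ if $f_2$ is obtained from $f_1$ by post-compositions with invertible real-affine maps and by anti-analytic rotations $h+\bar g\mapsto h+\mu\bar g$, $|\mu|=1$. These operations preserve $S_f$.

### Previously known results

**Theorem (Hernández–Martín [5]).** *$S_1=S_2$ if and only if either $f_1\sim f_2$, or both dilatations are constant and $h_2$ is a Möbius transformation of $h_1$.*

The same authors had shown in [4] that $S_f$ is harmonic only when $\omega$ is constant, and had solved the equation $P_{f_1}=P_{f_2}$. For a different Schwarzian, attached to minimal surfaces, the equality problem was treated by Chuaqui, Duren and Osgood [1].

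Efraimidis, Ferrada-Salas, Hernández and Vargas [2] defined $P_f$ and $S_f$ for pluriharmonic mappings in $\mathbb C^n$. For normalized $f$ they proved that $P_f$ is holomorphic exactly when $\bar\omega\omega\equiv0$, and that $S_f\equiv0$ forces $h$ to be Möbius.

To my knowledge, the hypothesis $S_1=S_2$ of [5] has not been weakened, and the equation $S_1=S_2$ has not been solved for $n\ge2$.

### New results in the plane

Each of Theorems A–D below implies the Hernández–Martín theorem, whose constant-dilatation case is classical. None of the proofs uses that theorem.

**Theorem A (four points).** *Suppose that $\omega_1$ takes four distinct values at $w_1,\dots,w_4\in\Omega$, and that*
$$\partial_z^kS_1(w_j)=\partial_z^kS_2(w_j)\qquad(k\ge0,\ 1\le j\le 4).$$
*Then $f_1\sim f_2$. The statement is false with three points in place of four.*

Nothing is assumed here about derivatives involving $\partial_{\bar z}$.

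Say that a function has *finite rank* if it is a finite sum $\sum a_j\bar b_j$ with $a_j,b_j$ holomorphic. On a disc, all holomorphic, harmonic and polyharmonic functions have finite rank.

**Theorem B (differences).** *If $S_1-S_2$ has finite rank on some disc in $\Omega$, then either both dilatations are constant or $f_1\sim f_2$.*

The next theorem has an exceptional family. Let $\zeta=\xi+i\eta$ be a holomorphic function on $\Omega$ of the form
$$\zeta=m\quad\text{or}\quad \zeta=\alpha\log m, \tag{1}$$
where $m$ is a Möbius transformation and $\alpha\neq0$ is real or purely imaginary. Let
$$v(t)=e^{bt}s(t),\qquad s(t)\in\{t,\ \sin ct,\ \sinh ct\},\qquad b\in\mathbb R,\ c>0. \tag{2}$$
We call $(f_1,f_2)$ a *mirror pair* if, for some such $\zeta$ and $v$ and some constants $c_1,c_2$,
$$J_1=c_1e^{2\xi}v(\eta)|\zeta'|^2,\qquad J_2=c_2e^{-2\xi}v(\eta)|\zeta'|^2. \tag{3}$$
These mappings depend on finitely many parameters. They are written out at the end of Section 5.

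**Theorem C (modulus).** *$|S_1|=|S_2|$ in $\Omega$ if and only if one of the following holds:*

1. *both dilatations are constant and $Sh_2=e^{i\theta}Sh_1$ for some $\theta\in\mathbb R$;*
2. *$f_1\sim f_2$;*
3. *$(f_1,f_2)$ is a mirror pair.*

*In case 3, $S_1\not\equiv S_2$.*

### New results in $\mathbb C^n$

Let $f=h+\bar g:\Omega\subset\mathbb C^n\to\mathbb C^n$ be pluriharmonic, with non-vanishing real Jacobian $J_f$. Put $\omega=Dg\,Dh^{-1}$. A bar on a matrix denotes entrywise conjugation.

The Schwarzian $S_f$, recalled in Section 6, is unchanged by post-composition with invertible real-affine maps. So we lose nothing by fixing $z_0\in\Omega$ and assuming that $f$ is *normalized*:
$$h(z_0)=g(z_0)=0,\qquad Dh(z_0)=I,\qquad Dg(z_0)=0 .$$
Identities involving $\omega$ are understood near $z_0$.

**Theorem D.** *Let $n\ge1$ and let $f_1,f_2$ be normalized. Then $S_1=S_2$ if and only if there is a constant row vector $a\in\mathbb C^n$ such that, with $\ell=1+ah_1$,*
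$$h_2=\frac{h_1}{\ell},\qquad \bar\omega_2\,g_2=\frac{\bar\omega_1\,g_1}{\ell},\qquad a\,\bar\omega_1\,g_1=0. \tag{4}$$
*In this case $J_1=|\ell|^{2n+2}J_2$ in $\Omega$.*

**Corollary E.** *For normalized mappings the following hold.*

(a) *$S_f$ is holomorphic if and only if $\bar\omega\omega\equiv0$. Moreover, $S_f\equiv0$ if and only if $\bar\omega\omega\equiv0$ and $h$ is Möbius.*

(b) *If the components of $g_1$ are linearly independent, then $S_1=S_2$ if and only if $h_1=h_2$ and $\bar\omega_1\omega_1=\bar\omega_2\omega_2$.*

(c) *If $\det\omega_1\not\equiv0$, then $S_1=S_2$ if and only if $f_2=h_1+\overline{Bg_1}$ for a constant matrix $B$ with $B\omega_1\bar B=\omega_1$. If, in addition, only scalars commute with all the matrices $\omega_1(z)\omega_1(w)^{-1}$, then $B=\mu I$ with $|\mu|=1$.*

For $n=1$, the hypotheses of (c) say exactly that $\omega_1$ is non-constant. For $n\ge2$ a new case appears, in which $a\ne0$ although $S_1$ is not holomorphic. An example ends Section 6.

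## 2. Tools

We often use *polarization*. If $\Phi(z,w)$ is holomorphic in $z$ and antiholomorphic in $w$ on $U\times U$, where $U$ is a domain, and $\Phi(z,z)\equiv0$, then $\Phi\equiv0$.

For $w\in\Omega$ put
$$u_w=h-\overline{\omega(w)}\,g .$$
We write $u_{i,w}$ for this function when $f=f_i$. In the plane $u_w$ is locally univalent, and by [4, Lemma 1],
$$S_f(w)=Su_w(w). \tag{5}$$
Comparing $u_{1,w}$ with $u_{2,w}$ is an idea from [5, Theorem 3]. We also use the chain rule $S_{f\circ\phi}=(S_f\circ\phi)\phi'^2+S\phi$ from [4].

The first lemma is essentially [4, Theorem 3].

**Lemma 1.** *In the plane, $f_1\sim f_2$ if and only if $J_1/J_2$ is constant. If these conditions hold and both maps are normalized at $z_0$, then $h_1=h_2$.*

*Proof.* Affine maps and rotations multiply the Jacobian by constants. Conversely, let $J_1/J_2$ be constant and normalize both maps at $z_0$. Then $J_1=J_2$. By polarization, the kernels
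$$J_i(z,w)=h_i'(z)\overline{h_i'(w)}-g_i'(z)\overline{g_i'(w)}=\overline{h_i'(w)}\,u_{i,w}'(z) \tag{6}$$
coincide. Taking $w=z_0$ gives $h_1=h_2$. Hence $|g_1'|=|g_2'|$, so $g_2$ is a unimodular multiple of $g_1$. ∎

Let $\mathcal R=\mathcal R(U)$ be the ring of finite rank functions on a domain $U$. Part (b) of the next lemma is a case of the Rosenlicht–Sweedler theorem on units in tensor products (see [6], [8]). We include a proof.

**Lemma 2.** *Let $U\subset\mathbb C^n$ be a domain and let $z_0\in U$.*

(a) *If $V,W$ are finite-dimensional spaces of holomorphic functions on $U$, then the set*
$$X=\{(x,y)\in V\times W:\ xy=1,\ x(z_0)=1\}$$
*is finite.*

(b) *Every unit $\sigma$ of $\mathcal R(U)$ has the form $a\bar b$ with $a,b$ holomorphic and zero-free. In particular, $\log|\sigma|$ is harmonic.*

*Proof.* (a) The set $X$ is complex algebraic. Fix norms on $V$, $W$ and the span of all products $xy$. There are no zero divisors, so compactness of the unit spheres gives $\|xy\|\ge c\|x\|\|y\|$ with $c>0$. Thus $\|x\|\|y\|$ is bounded above on $X$. Both factors are bounded below on $X$, because $x(z_0)=y(z_0)=1$. Hence $X$ is bounded, and a bounded complex affine algebraic set is finite.

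(b) Polarize the identity $\sigma\cdot\sigma^{-1}=1$. By (a), the continuous map $w\mapsto\sigma(\cdot,w)/\sigma(z_0,w)$ takes finitely many values. It is therefore constant, with value $a$, say. So $\sigma(z,w)=a(z)\sigma(z_0,w)$. ∎

## 3. Proof of Theorem A

The function $Su_w(z)$ is holomorphic in $z$ and antiholomorphic in $w$. So (5) gives $\partial_z^kS_f(w)=(Su_w)^{(k)}(w)$. The hypothesis at $w_j$ is therefore equivalent to $Su_{1,w_j}\equiv Su_{2,w_j}$, that is, to
$$u_{2,w_j}=m_j\circ u_{1,w_j}\quad\text{for a Möbius transformation }m_j. \tag{7}$$
Call the index $j$ *affine* if $m_j$ is affine.

**Step 1: at least two indices are affine.**

Let $V_i=\operatorname{span}\{1,h_i,g_i\}$. Then $\dim V_1=3$ and $\dim V_2\le3$. Define $x_j\in V_1$ as follows.

- If $j$ is affine, put $x_j=u_{1,w_j}$. Then $x_j\in V_2$.
- Otherwise, put $x_j=u_{1,w_j}-m_j^{-1}(\infty)$. Then $1/x_j\in V_2$.

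The values $\omega_1(w_j)$ are distinct, so $\{1,x_i,x_j\}$ is a basis of $V_1$ whenever $i\ne j$.

Each $x_j$ is non-constant, hence transcendental over $\mathbb C$. By Chevalley's extension theorem, the valuation $-\deg$ of $\mathbb C(x_j)$ extends to a valuation $\nu_j$ of the field of meromorphic functions on $\Omega$. It vanishes on non-zero constants, and $\nu_j(x_j)<0$.

We have $\nu_j(x_i)<0$ for all but at most one $i$. Otherwise $\nu_j\ge0$ on a basis of $V_1$, and hence $\nu_j(x_j)\ge0$. Put
$$W_j=\{y\in V_2:\ \nu_j(y)>0\}.$$
This is a subspace not containing $1$, so $\dim W_j\le2$.

Suppose that exactly one index, say $4$, is affine. Then $W_4$ contains two of $1/x_1,1/x_2,1/x_3$, and these two are linearly independent. Also $x_4\notin W_4\oplus\mathbb C$, since $\nu_4(x_4)<0$. Thus $\dim V_2\ge4$, a contradiction.

Suppose that no index is affine. Each $W_j$ then contains $1/x_j$ and at least two of the other reciprocals. Any two reciprocals are independent, and any two triples of indices share two elements. So all the $W_j$ are the same plane. Let $y_1,y_2$ be a basis of it and put $t=y_2/y_1$, a non-constant function. Then
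$$y_1x_j=\frac1{\alpha_j+\beta_jt}\qquad(1\le j\le4),$$
where the pairs $(\alpha_j,\beta_j)$ are pairwise non-proportional. By uniqueness of partial fractions, these four functions are linearly independent. This contradicts $\dim V_1=3$.

**Step 2: conclusion.**

Say $1$ and $2$ are affine. By (6) and (7), there are constants $c_j$ with
$$J_2(\cdot,w_j)=c_jJ_1(\cdot,w_j)\qquad(j=1,2).$$
Evaluating at $w_j$ shows that $c_j>0$. Since $J_i(w_1,w_2)=\overline{J_i(w_2,w_1)}\ne0$, we get $c_1=c_2=:c$.

Fix $z\in\Omega$. Let $G_i$ be the Hermitian $3\times3$ matrix of values of the kernel $J_i$ on the points $w_1,w_2,z$. By (6), both matrices are singular. The matrices $G_2$ and $cG_1$ agree except possibly in the $(3,3)$ entry. The cofactor of that entry is
$$-c^2\,|h_1'(w_1)h_1'(w_2)|^2\,|\omega_1(w_1)-\omega_1(w_2)|^2\ne0 .$$
So the $(3,3)$ entries agree too, which says $J_2(z)=cJ_1(z)$. Lemma 1 gives $f_1\sim f_2$.

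**Step 3: three points do not suffice.**

On $\Omega=\{|z|<1/4\}$, with $b=\sqrt{85}/2$, take
$$h_1=z,\quad g_1=2z^2,\qquad h_2=\frac{z}{1+z^3},\quad g_2=\frac{bz^3}{1+z^3}.$$
Then $\omega_1=4z$ and $\omega_2=3bz^2/(1-2z^3)$. On $\Omega$ we have $h_2'\neq0$ and $|\omega_2|<6b/31<1$. So both maps are locally univalent and sense-preserving.

Let $w=\varepsilon/8$ with $\varepsilon^3=1$. Then $\omega_1(w)=\varepsilon/2$ and $\omega_2(w)=\varepsilon^2/b$. Therefore
$$u_{1,w}=z-\bar\varepsilon z^2,\qquad u_{2,w}=\frac{z-\varepsilon z^3}{1+z^3}=\frac{u_{1,w}}{1-\bar\varepsilon\,u_{1,w}} .$$
So (7) holds at three points where $\omega_1$ takes distinct values. Both maps are normalized at $0$ and $h_1\ne h_2$. By Lemma 1, $f_1\not\sim f_2$. ∎

## 4. Proof of Theorem B

With $\tau=i(1+\omega)/(1-\omega)$ we have $J_f=|h'-g'|^2\operatorname{Im}\tau$. Consider any positive function $J=|k|^2\operatorname{Im}\tau$ with $k$ and $\tau$ holomorphic. Put
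$$\delta=\tau-\bar\tau,\qquad p=k'/k,\qquad P=\partial_z\log J.$$
Direct differentiation gives
$$P=p+\frac{\tau'}{\delta},\qquad \partial_{\bar z}P=-\frac{|\tau'|^2}{|\delta|^2}, \tag{8}$$
$$\partial_zP-\tfrac12P^2=p'-\tfrac12p^2+\frac{\tau''-p\tau'}{\delta}-\frac32\,\frac{\tau'^2}{\delta^2}. \tag{9}$$

**Lemma 3.** *Suppose that $\omega_1$ is non-constant, and that $S_1-S_2$ or $|S_1|^2-|S_2|^2$ has finite rank on some disc. Then $\log(J_1/J_2)$ is harmonic in $\Omega$.*

*Proof.* Shrink the disc so that $\tau_1'$ has no zeros. Do the same for $\tau_2'$ if $\tau_2$ is non-constant.

In the first case put $\Sigma_i=S_i$ and $d=2$. In the second put $\Sigma_i=|S_i|^2$ and $d=4$. By (9) and $\bar\delta_i=-\delta_i$, the function $E_i=\delta_i^d\Sigma_i$ lies in $\mathcal R$. Modulo $\delta_1$, the element $E_1$ is congruent to $-\frac32\tau_1'^2$ or to $\frac94|\tau_1'|^4$. Both are units of $\mathcal R$. Hence $E_1$ is invertible modulo $\delta_1^d$.

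By hypothesis,
$$E_1\delta_2^d-E_2\delta_1^d\in\delta_1^d\delta_2^d\,\mathcal R .$$
It follows that $\delta_1^d$ divides $\delta_2^d$ in $\mathcal R$. Also $\delta_2^d$ divides $\delta_1^d$. This holds by symmetry if $\tau_2$ is non-constant, and trivially otherwise.

Thus $(\delta_1/\delta_2)^d$ is a unit. By Lemma 2(b), $\log|\delta_1/\delta_2|$ is harmonic on the disc, and hence so is $\log(J_1/J_2)$. Real analyticity extends this to $\Omega$. ∎

*Proof of Theorem B.* We may assume that $\omega_1$ is non-constant. By Lemma 3 we can write $J_i=|k_i|^2\operatorname{Im}\tau$ with the same $\tau=\tau_1$ for $i=1,2$. By (9), the function $(p_1-p_2)\tau'/\delta$ has finite rank on a disc.

If $p_1\not\equiv p_2$, then $\delta$ is a unit of $\mathcal R$ on a smaller disc. So $\log|\delta|$ is harmonic there, which contradicts (8). Hence $p_1=p_2$ and $J_1/J_2$ is constant. Lemma 1 gives $f_1\sim f_2$. ∎

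## 5. Proof of Theorem C

In this section a dot denotes $d/d\tau$.

**Lemma 4.** *Let $\alpha_0,\dots,\alpha_d$ be holomorphic functions of $\tau$ in a domain, with $d\ge1$. Suppose that $H=\sum_j\alpha_j(\tau)(\tau-\bar\tau)^j$ is real-valued. Then the $\alpha_j$ are polynomials. On the real axis, $\alpha_0$ is real and $2\operatorname{Re}\alpha_1=-\dot\alpha_0$. If $d=1$, then $\alpha_1+\frac12\dot\alpha_0$ is a constant in $i\mathbb R$.*

*Proof.* We have $\partial_{\bar\tau}^{d+1}H=0$. Since $H$ is real, also $\partial_\tau^{d+1}H=0$. So $H$ is a real-valued polynomial of degree at most $d$ in each of $\tau$ and $\bar\tau$. By polarization, the $\alpha_j$ are the coefficients of its expansion in powers of $\tau-\bar\tau$, and hence are polynomials.

On the real axis,
$$H=\alpha_0,\qquad H_\tau=\dot\alpha_0+\alpha_1,\qquad H_{\bar\tau}=-\alpha_1.$$
The second assertion follows from $H_\tau=\overline{H_{\bar\tau}}$.

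If $d=1$, then $H=A|\tau|^2+B\tau+\bar B\bar\tau+C$ for constants $A,B,C$. In this case $\alpha_1+\frac12\dot\alpha_0=\frac12(B-\bar B)$. ∎

If both dilatations are constant, then $S_i=Sh_i$ is holomorphic. In that case $|S_1|=|S_2|$ is equivalent to case 1. Case 2 clearly gives $|S_1|=|S_2|$.

Assume now that $|S_1|=|S_2|$, that $f_1\not\sim f_2$, and that one dilatation is non-constant. The notion of mirror pair is symmetric (replace $\zeta,b$ by $-\zeta,-b$), so we may assume that $\omega_1$ is non-constant. We show that $(f_1,f_2)$ is a mirror pair.

**Step 1: an adapted coordinate.**

By Lemmas 1 and 3, $\log(J_1/J_2)=4\xi$ for a non-constant holomorphic function $\zeta=\xi+i\eta$ on $\Omega$. Work on a small open set where $\zeta$ and $\tau=\tau_1$ are both injective. Use $\zeta$, ranging over a disc, as the coordinate, and write $z=\phi(\zeta)$.

The Jacobians of $f_1\circ\phi$ and $f_2\circ\phi$ are $e^{2\xi}J$ and $e^{-2\xi}J$, where $J$ has the form $|k|^2\operatorname{Im}\tau$. Put
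$$P=\partial_\zeta\log J,\qquad T=\partial_\zeta P-\tfrac12P^2-\tfrac12-S\phi .$$
The pre-Schwarzians of $f_1\circ\phi$ and $f_2\circ\phi$ are $P+1$ and $P-1$. The chain rule gives
$$(S_1\circ\phi)\phi'^2=T-P,\qquad (S_2\circ\phi)\phi'^2=T+P. \tag{10}$$
So the hypothesis says that $\operatorname{Re}(T\bar P)=0$.

**Step 2: $P$ is purely imaginary.**

Apply (8) and (9) in the coordinate $\zeta$. Regard $p=k_\zeta/k$ and the zero-free function $\Gamma=d\tau/d\zeta$ as functions of $\tau$. Then
$$L:=\delta P=\Gamma+p\,\delta,\qquad N:=\delta^2T=-\tfrac32\Gamma^2+\Gamma(\dot\Gamma-p)\,\delta+\beta\,\delta^2,$$
with $\beta$ holomorphic. By (8), $L\not\equiv0$. Since $\delta$ is purely imaginary, the hypothesis becomes
$$N\bar L=\bar NL. \tag{11}$$
We must show that $L$ is real. Expanding the product shows that
$$N=LQ+\gamma\,\delta^2,\qquad Q=-\tfrac32\Gamma+(\dot\Gamma+\tfrac12p)\,\delta,\qquad\gamma=\beta-p(\dot\Gamma+\tfrac12p).$$

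*Case $\gamma\equiv0$.* By (11), $Q$ is real. Lemma 4 gives $\frac14\dot\Gamma+\frac12p=i\kappa$ with $\kappa\in\mathbb R$. Hence
$$Q+\tfrac32L=(\dot\Gamma+2p)\,\delta=4i\kappa\,\delta$$
is real, and so $L$ is real.

*Case $\gamma\not\equiv0$.* Shrink the disc so that $\gamma$ is zero-free, and work modulo $L$ in $\mathcal R$. Since $p\delta\equiv-\Gamma$, the element $\delta$ is invertible modulo $L$. Therefore so is $N\equiv\gamma\delta^2$. Now (11) gives $\bar L=\sigma L$ for some $\sigma\in\mathcal R$.

Clearly $\sigma\bar\sigma=1$, so $\sigma$ is a unit. By Lemma 2(b), $\sigma=a\bar b$ with $|ab|=1$. Thus $ab=e^{2i\theta}$ is constant, and $\sigma=\lambda/\bar\lambda$ for the holomorphic function $\lambda=e^{i\theta}/b$. It follows that $\lambda L$ is real. By (11), $\lambda N$ is real too.

Apply Lemma 4 to $\lambda L$ and $\lambda N$. The functions $\lambda\Gamma$ and $\lambda\Gamma^2$ are non-zero real polynomials in $\tau$, and $\lambda p$ is a polynomial. So $\lambda,\Gamma,p$ are rational, and $\lambda,\Gamma$ are real on the real axis. There, away from the poles, Lemma 4 also gives
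$$2\lambda\operatorname{Re}p=-\dot\lambda\Gamma-\lambda\dot\Gamma,\qquad 2\lambda\Gamma(\dot\Gamma-\operatorname{Re}p)=\tfrac32\dot\lambda\Gamma^2+3\lambda\Gamma\dot\Gamma .$$
Substituting the first identity in the second yields $\dot\lambda\Gamma^2=0$. So $\lambda$ is a non-zero real constant, and $L$ is real.

**Step 3: identifying $\zeta$ and $J$.**

Since $\partial_\xi\log J=2\operatorname{Re}P=0$, we have $J=v(\eta)$ for some function $v$. Then
$$P=-\tfrac i2(\log v)',\qquad \partial_\zeta P=-\tfrac14(\log v)'',$$
so $T+S\phi$ is real. As $P$ is purely imaginary and not identically zero, the condition $\operatorname{Re}(T\bar P)=0$ holds exactly when $T$ is real. This means that the holomorphic function $S\phi$ is a real constant.

Thus $\phi$ is a Möbius transformation of $\zeta$, or of $e^{\zeta/\alpha}$ with $\alpha^2\in\mathbb R\setminus\{0\}$. By the identity theorem, $\zeta$ has the form (1) on all of $\Omega$.

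Next, $J=|A|^2-|B|^2$ for some holomorphic functions $A,B$. Polarization gives, locally,
$$v\Big(\frac{\zeta-\bar w}{2i}\Big)=A(\zeta)\overline{A(w)}-B(\zeta)\overline{B(w)} .$$
Differentiate zero, one and two times in $\bar w$, and fix $w$. All three resulting functions of $\zeta$ lie in the span of $A$ and $B$. So $v,v',v''$ are linearly dependent over $\mathbb C$, and hence over $\mathbb R$.

By (8), $(\log v)''<0$, so $v$ and $v'$ are independent. Therefore $v=e^{bt}s(t)$ with $s''=\kappa s$, for some real $b$ and $\kappa$. The inequality $(\log v)''<0$ says that $s'^2-\kappa s^2>0$. So $s$ is a constant multiple of $t-t_0$, $\sin c(t-t_0)$ or $\sinh c(t-t_0)$.

Replacing $\zeta$ by $\zeta-it_0$ preserves the form (1). We obtain (3) locally, and then on $\Omega$ by real analyticity.

**Step 4: the converse.**

For a mirror pair, (10) holds locally with $J=v(\eta)$, and $S\phi$ is a real constant. By the first computation in Step 3, $T$ is real and $P$ is purely imaginary. Also $P\not\equiv0$. Hence $|S_1|=|S_2|$ and $S_1\not\equiv S_2$. ∎

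**The mirror pairs explicitly.** For $s=t$, $\sin ct$ and $\sinh ct$ respectively, let $(A,B)$ be
$$(\zeta+i,\ \zeta-i),\qquad (e^{c\zeta/2}+ie^{-c\zeta/2},\ e^{c\zeta/2}-ie^{-c\zeta/2}),\qquad (e^{-ic\zeta/2},\ e^{ic\zeta/2}).$$
In each case $|A|^2-|B|^2$ is a positive multiple of $s(\eta)$. Suppose that $s(\eta)$ has no zeros in $\Omega$, and interchange $A$ and $B$ if it is negative. Then
$$h_\pm'=e^{(\pm1-ib/2)\zeta}A\,\zeta',\qquad g_\pm'=e^{(\pm1-ib/2)\zeta}B\,\zeta'$$
defines a mirror pair. By Lemma 1, every mirror pair is of this form, up to $\sim$ in each entry.

The exceptional case occurs even for univalent maps. The harmonic Koebe function $K$ has
$$J_K=\frac{|1+z|^2(1-|z|^2)}{|1-z|^{8}}.$$
So $K(z)$ and $K(-z)$ satisfy (3) with $\zeta=\frac52\log\big(i\frac{1+z}{1-z}\big)$ and $v(t)=\sin(2t/5)$.

## 6. Several variables

For $n\ge2$, Oda's Schwarzian of a locally biholomorphic map $F$ is the bilinear map
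$$SF(X,Y)=DF^{-1}D^2F(X,Y)-\frac{(\partial_X\log\det DF)\,Y+(\partial_Y\log\det DF)\,X}{n+1}.$$
For $n=1$ we use the classical Schwarzian. We need two standard facts, valid for all $n\ge1$ ([7]; see [3, §§2–3]):

- $SF=SG$ if and only if $G=m\circ F$ for a Möbius (projective) transformation $m$.
- The Möbius maps with $m(0)=0$ and $Dm(0)=I$ are $m(Z)=Z/(1+aZ)$, and they satisfy $\det Dm=(1+aZ)^{-n-1}$.

Let $f$ be pluriharmonic with $J_f\ne0$. Let $H_w$ be the holomorphic part of $(df_w)^{-1}\circ f$, where $df_w$ is the real differential at $w$. Set
$$S_f(w)=SH_w(w).$$
This is real analytic in $w$. It is unchanged by post-composition with invertible real-affine maps.

Where $Dh(w)$ is invertible, we have
$$J_f(w)=|\det Dh(w)|^2\det\big(I-\overline{\omega(w)}\omega(w)\big)=\overline{\det Dh(w)}\,\det Du_w(w). \tag{12}$$
The map $f-\overline{\omega(w)}\,\bar f=u_w+\overline{g-\omega(w)h}$ therefore has the invertible complex-linear differential $Du_w(w)$ at $w$. Hence $H_w=Du_w(w)^{-1}u_w$ up to a constant, and (5) holds. So $S_f$ is the operator of [2] for $n\ge2$, and that of [4] for $n=1$.

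**Proof of Theorem D.** Choose a ball $U$ about $z_0$ on which each $Dh_i$ is invertible and $\|\omega_i\|<1$. For $w\in U$, the maps $u_{i,w}$ are locally biholomorphic on $U$. They satisfy
$$u_{i,w}(z_0)=0,\qquad Du_{i,w}(z_0)=I,\qquad u_{i,z_0}=h_i.$$

Suppose that $S_1=S_2$. By (5) and polarization, $Su_{1,w}=Su_{2,w}$ on $U$ for every $w\in U$. So there are row vectors $a_w$ with
$$\sigma_w\,u_{2,w}=u_{1,w},\qquad \sigma_w:=1+a_wu_{1,w}. \tag{13}$$
The vector $a_w=D\sigma_w(z_0)$ depends continuously on $w$, because $\sigma_w^{n+1}=\det Du_{1,w}/\det Du_{2,w}$ and $\sigma_w(z_0)=1$.

Multiplying (13) by $a_w$ gives
$$(1+a_wu_{1,w})(1-a_wu_{2,w})=1 .$$
The $i$-th factor lies in the span of $1$ and the components of $h_i$ and $g_i$. This space is finite-dimensional and independent of $w$. By Lemma 2(a), only finitely many functions $\sigma_w$ occur. By continuity, $\sigma_w$ is independent of $w$.

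Thus $a_w=a$ is constant and $\sigma_w=\sigma_{z_0}=1+ah_1=\ell$. The equality $\sigma_w=\ell$ says that $a\,\overline{\omega_1(w)}\,g_1(z)=0$. Taking $w=z_0$ in (13) gives $h_2=h_1/\ell$. Then (13) reduces to
$$\overline{\omega_2(w)}\,g_2(z)=\overline{\omega_1(w)}\,g_1(z)/\ell(z).$$
Setting $w=z$ proves (4).

Conversely, polarizing (4) gives $u_{2,w}=u_{1,w}/\ell$ and $\ell=1+au_{1,w}$. By (5), $S_1=S_2$ near $z_0$, and hence in $\Omega$.

Finally, $\det Du_{1,w}=\ell^{n+1}\det Du_{2,w}$ for all $w\in U$, including $w=z_0$. By (12), $J_1=|\ell|^{2n+2}J_2$ on $U$, and hence on $\Omega$. ∎

**Proof of Corollary E.** When $h_1=h_2$, we have
$$\bar\omega_1g_1=\bar\omega_2g_2\iff\bar\omega_1\omega_1=\bar\omega_2\omega_2. \tag{14}$$
To see this, polarize, and then differentiate or integrate in $z$, using $Dg_i=\omega_iDh_i$ and $g_i(z_0)=0$.

(a) If $S_f$ is holomorphic, polarizing (5) gives $Su_w=S_f$ near $z_0$ for all $w$ near $z_0$. In particular $S_f=Sh$ there. Apply Theorem D on a small ball, with $f_1=h$ and $f_2=f$. It gives $\bar\omega g=0$, so $\bar\omega\omega=0$ by (14).

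Conversely, if $\bar\omega\omega=0$, then (14) and polarization give $u_w=h$. So $S_f=Sh$ near $z_0$. Both assertions follow by real analyticity.

(b) Suppose that $S_1=S_2$. The values of $g_1$ span $\mathbb C^n$, so the identity $a\,\overline{\omega_1(w)}\,g_1(z)=0$ forces $a\bar\omega_1=0$. Then $\bar a\,Dg_1=0$, so $\bar a\,g_1=0$, and hence $a=0$. The claim now follows from Theorem D and (14).

(c) The components of $g_1$ are independent, so (b) applies. Suppose that $S_1=S_2$, and choose $w$ with $\omega_1(w)$ invertible. By (b), $\omega_2(w)$ is invertible as well. The identity $\overline{\omega_2(w)}\,g_2=\overline{\omega_1(w)}\,g_1$ then gives $g_2=Bg_1$ with $B$ constant and invertible.

When $h_2=h_1$ and $g_2=Bg_1$, the condition in (b) reads $\bar B\bar\omega_1B\omega_1=\bar\omega_1\omega_1$. This is equivalent to $B\omega_1\bar B=\omega_1$. Such a $B$ commutes with every $\omega_1(z)\omega_1(w)^{-1}$, which gives the last assertion. ∎

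**Example.** Near $0\in\mathbb C^2$, put $\ell=1+z_1$ and
$$h_1=(z_1,z_2),\quad g_1=(0,z_2^2),\qquad h_2=h_1/\ell,\quad g_2=g_1/\ell .$$
Then
$$\omega_1=\begin{pmatrix}0&0\\0&2z_2\end{pmatrix},\qquad \omega_2=\begin{pmatrix}0&0\\z_2^2&2z_2\end{pmatrix},$$
and (4) holds with $a=(1,0)$. So $S_1=S_2$. By Corollary E(a), this Schwarzian is not holomorphic. Yet $J_1/J_2=|1+z_1|^6$ is not constant, so $f_1$ and $f_2$ are not related by affine maps and rotations. The planar dichotomy therefore does not carry over unchanged to higher dimensions.

## References

1. M. Chuaqui, P. Duren, B. Osgood, *The Schwarzian derivative for harmonic mappings*, J. Anal. Math. 91 (2003), 329–351.
2. I. Efraimidis, Á. Ferrada-Salas, R. Hernández, R. Vargas, *Schwarzian derivatives for pluriharmonic mappings*, J. Math. Anal. Appl. 495 (2021); arXiv:1912.12619.
3. R. Hernández, *The Schwarzian derivative in several complex variables: univalence and geometry*, arXiv:2610.09133.
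4. R. Hernández, M. J. Martín, *Pre-Schwarzian and Schwarzian derivatives of harmonic mappings*, J. Geom. Anal. 25 (2015), 64–91; arXiv:1210.2330.
5. R. Hernández, M. J. Martín, *On the harmonic Möbius transformations*, arXiv:1710.05952.
6. D. B. Jaffe, *Functorial structure of units in a tensor product*, Trans. Amer. Math. Soc. 348 (1996), 4339–4353.
7. T. Oda, *On Schwarzian derivatives in several variables* (in Japanese), RIMS Kôkyûroku 226 (1974).
8. M. E. Sweedler, *A units theorem applied to Hopf algebras and Amitsur cohomology*, Amer. J. Math. 92 (1970), 259–271.
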